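\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{cite}
\usepackage[margin=1in,a4paper]{geometry}
\numberwithin{equation}{section}

\title{On the relation between two-point and one-point boundary
correlations in the six-vertex model with DWBC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The formula of Colomo and Pronko for the six-vertex model with domain wall
boundary conditions (DWBC) is revisited. It gives the correlation between
the top and bottom rows of the $N\times N$ lattice in terms of one-point
boundary correlators for the sizes $N$ and $N-1$. A short, self-contained
proof is given for arbitrary vertex weights, in which no determinant
appears. The formula is reduced to the vanishing of a polynomial which has
degree at most $2N-2$ and, by induction on $N$, has $2N$ zeros.
\end{abstract}

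\section{Introduction}

Domain wall boundary conditions (DWBC) for the six-vertex model go back to
Korepin \cite{K-82}. He characterized the partition function of the
inhomogeneous model by its symmetry, its degree, and a recursion in the size
of the lattice. Izergin \cite{I-87} then found a determinant with these
properties, see also \cite{ICK-92}. This determinant underlies Kuperberg's
enumeration of alternating sign matrices (ASMs) \cite{Ku-96} and the
evaluation of boundary correlation functions in \cite{BPZ-02,FP-04}.

In paper \cite{CP-05} Colomo and Pronko proved that the two-point function
for opposite boundaries is a bilinear combination of one-point functions,
extending to arbitrary weights a result of Stroganov for the ice point
\cite{S-06}. Their derivation combines the quantum inverse scattering
method, Izergin's determinant, its homogeneous limit, and orthogonal
polynomials, see also \cite{CP-06}. The simplest proof known to us is due to
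Behrend, Di Francesco and Zinn-Justin \cite[Theorem 2]{BDZ-13}, see also
\cite{Be-13}. They observed that the formula is a specialization of a
three-term quadratic relation, which they obtained by applying the
Desnanot--Jacobi identity to Izergin's determinant.

The purpose of this note is to prove the formula with neither of these two
tools. We keep from \cite{BDZ-13} the three-term relation and its
specialization. The new point is that Korepin's recursion maps this relation
to the same relation on a smaller lattice, and does so at more points than
the degree allows. Hence there is no need to solve the recursion, to verify
the solution, and then to establish an identity for it: a single count of
zeros replaces all three steps.

The count is made in section \ref{sec-quad}. It relies only on Korepin's
three properties, that is, on the starting point of Izergin's proof. These
are classical, as is the practice of proving identities for this model by
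interpolation \cite{K-82,I-87,Ku-96,MPT-23}; we prove them in section
\ref{sec-inh} so that nothing has to be quoted. We write the weights in
polynomial form, which covers all regimes at once and makes the passage to
the homogeneous model a plain substitution. The result, formulae
\eqref{main} and \eqref{coef}, follows in section \ref{sec-two}.

\section{The six-vertex model with DWBC}\label{sec-model}

A configuration of the model on the $N\times N$ lattice assigns an arrow to
each edge, so that every vertex is of one of the following types:
\begin{equation*}
\begin{array}{l|cccccc}
\text{type} & 1&2&3&4&5&6\\ \hline
\text{left edge}
&\rightarrow&\leftarrow&\rightarrow&\leftarrow&\leftarrow&\rightarrow\\
\text{right edge}
&\rightarrow&\leftarrow&\rightarrow&\leftarrow&\rightarrow&\leftarrow\\
\text{bottom edge}
&\uparrow&\downarrow&\downarrow&\uparrow&\uparrow&\downarrow\\
\text{top edge}
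&\uparrow&\downarrow&\downarrow&\uparrow&\downarrow&\uparrow\\ \hline
\text{weight} & a&a&b&b&c&c
\end{array}
\end{equation*}
Under DWBC the external horizontal arrows point out of the lattice and the
external vertical ones point into it. The weight of a configuration is the
product of its vertex weights, and $Z_N$ is the sum of these products.
Three facts can be read off the table.
\begin{enumerate}
\item[(i)] Along a row or a column the arrows reverse exactly at vertices of
types 5 and 6. These alternate, beginning and ending with type 5. Thus a
line with $m$ vertices of type 6 has $m+1$ vertices of type 5.
\item[(ii)] On the four boundary lines $m=0$. From left to right, the types
are $2\dots2\,5\,3\dots3$ in the top row and $4\dots4\,5\,1\dots1$ in the
bottom row. From top to bottom, they are $2\dots2\,5\,4\dots4$ in the
leftmost column and $3\dots3\,5\,1\dots1$ in the rightmost one.
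\item[(iii)] Consequently a vertex of type 5 in a corner freezes its row and
column, leaving an arbitrary configuration of size $N-1$ with DWBC. The other
$2N-2$ frozen vertices all have weight $b$ for the top left or bottom right
corner, and weight $a$ for the top right corner.
\end{enumerate}

We use the notation of \cite{CP-05}, with rows numbered from the top and
columns from the right. Let $H_N^{(r)}$ be the probability that the vertex of
type 5 of the top row lies in column $r$. Let $H_N^{(r_1,r_2)}$ be the
probability that it lies in column $r_1$ while that of the bottom row lies in
column $r_2$. We put $H_N^{(r)}=0$ unless $1\le r\le N$. The generating
functions are
\begin{equation}\label{gen}
H_N(u)=\sum_{r=1}^N H_N^{(r)}u^{N-r},\qquad
H_N(u,v)=\sum_{r_1,r_2=1}^N H_N^{(r_1,r_2)}u^{N-r_1}v^{r_2-1}.
\end{equation}
By (ii), the exponents of $u$ and $v$ count the vertices of weight $a$ in the
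top and bottom rows. Throughout, $N\ge2$, and $a,b,c$ may be any complex
numbers for which the correlation functions are defined, that is,
$Z_NZ_{N-1}\ne0$. Note that this forces $c\ne0$.

Setting $v=1$ sums over the bottom row. Setting $v=0$ puts a vertex of type 5
in the bottom right corner, so that (iii) applies. Therefore
\begin{equation}\label{special}
H_N(u,1)=H_N(u),\qquad H_N(u,0)=\gamma\,H_{N-1}(u),\qquad H_N(1,0)=\gamma,
\end{equation}
where $\gamma=c\,b^{2N-2}Z_{N-1}/Z_N$.

\section{The inhomogeneous model}\label{sec-inh}

Fix $\Delta\in\mathbb{C}$ and define
\begin{equation}\label{weights}
a(x,y)=x+y-2\Delta xy,\qquad b(x,y)=1-xy,\qquad p(x)=1-2\Delta x+x^2.
\end{equation}
Attach a variable $x_k$ to row $k$ and a variable $y_\alpha$ to column
$\alpha$, and give the six types of vertex at their intersection the weights
\begin{equation}\label{wi}
w_1=w_2=a(x_k,y_\alpha),\quad w_3=w_4=b(x_k,y_\alpha),\quad
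w_5=1,\quad w_6=p(x_k)\,p(y_\alpha).
\end{equation}
Up to normalization these are the usual integrable weights, in rational
coordinates. The resulting partition function with DWBC is a polynomial,
denoted by $F_N(X;Y)$, where $X=(x_1,\dots,x_N)$ and $Y=(y_1,\dots,y_N)$.
Let us recall its three properties \cite{K-82}.

First, \emph{$F_N$ has degree at most $N-1$ in each $x_k$}. Indeed, by (i), a
row with $m$ vertices of type 6 contributes degree at most $2m+(N-2m-1)$.

Second, \emph{$F_N$ is symmetric in $X$ and symmetric in $Y$}. Reflecting the
lattice in its main diagonal and reversing all arrows exchanges types 3 and 4
and preserves the other types. Hence $F_N(X;Y)=F_N(Y;X)$, and it is enough to
exchange the variables $x,x'$ of two adjacent rows. This is Baxter's argument
\cite{B-82}. Take all variables generic, choose a square root $s$ of $p$ for
each line, and replace both $w_5$ and $w_6$ by $s(x_k)s(y_\alpha)$. By (i),
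this only multiplies $F_N$ by the product of the $2N$ square roots. The
weights of a vertex now form a matrix of the shape
\begin{equation}
R(a,b,c)=\begin{pmatrix}a&0&0&0\\0&b&c&0\\0&c&b&0\\0&0&0&a\end{pmatrix}.
\end{equation}
Its rows are labelled by the left and bottom arrows, and its columns by the
right and top ones, in the order $++$, $+-$, $-+$, $--$, where $+$ means
right or up. For the length of this argument let $a,b,c$ and $a',b',c'$ be
the weights at the points where our two rows meet a column with variable $y$.
Put
\begin{equation}
f=1-2\Delta x+xx',\qquad g=x'-x,\qquad h=s(x)s(x').
\end{equation}
With the tensor factors 1 and 2 for the rows and 3 for the column, the
Yang--Baxter equation is
\begin{equation}\label{YBE}
R_{12}(f,g,h)\,R_{13}(a,b,c)\,R_{23}(a',b',c')
=R_{23}(a',b',c')\,R_{13}(a,b,c)\,R_{12}(f,g,h).
\end{equation}
Since each factor is a symmetric matrix, \eqref{YBE} says that the left-hand
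side is symmetric. That side conserves the number of pluses and is invariant
under $+\leftrightarrow-$, so we need only its block with a single plus,
\begin{equation*}
\begin{pmatrix}g&h&0\\h&g&0\\0&0&f\end{pmatrix}
\begin{pmatrix}b&0&c\\0&a&0\\c&0&b\end{pmatrix}
\begin{pmatrix}a'&0&0\\0&b'&c'\\0&c'&b'\end{pmatrix}
=\begin{pmatrix}
\ast&gcc'+hab'&gcb'+hac'\\ hba'&\ast&hcb'+gac'\\ fca'&fbc'&\ast
\end{pmatrix}.
\end{equation*}
As $cc'=h\,p(y)$, $hc'=c\,p(x')$ and $hc=c'p(x)$, the symmetry amounts to
\begin{equation}
ba'-ab'=g\,p(y),\qquad fa'-gb'=a\,p(x'),\qquad fb-ga=b'p(x),
\end{equation}
and these hold on substituting \eqref{weights}. Now fix the vertical arrows
just above and just below the two rows. The matrix $R_{12}(f,g,h)$ does not
depend on $y$, so \eqref{YBE} carries it through all $N$ columns, exchanging
the two rows. On the boundary states $--$ and $++$ at the two ends it acts as
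the same nonzero scalar $f$. Cancelling $f$ proves the symmetry.

Third, \emph{$F_N$ reduces to $F_{N-1}$ whenever a weight $a$ or $b$
vanishes}. Precisely, suppose that one of the two functions $a,b$ vanishes at
$(x_k,y_\alpha)$, and call the other one $w$. Then
\begin{equation}\label{rec}
F_N(X;Y)=\prod_{j\ne k}w(x_j,y_\alpha)\prod_{\beta\ne\alpha}w(x_k,y_\beta)\;
F_{N-1}(X\setminus x_k;Y\setminus y_\alpha).
\end{equation}
To see this, use the symmetry to bring the vertex $(k,\alpha)$ to the top
left corner if $a$ vanishes, and to the top right corner if $b$ vanishes. By
(ii), the only type of nonzero weight available there is 5, and (iii) gives
\eqref{rec}.

\section{The three-term relation}\label{sec-quad}

Take four variables $z_1,\dots,z_4$, to be used in the top and bottom rows,
and write
\begin{equation}\label{bracket}
[ij]=(z_i-z_j)\,F_N(z_i,x_2,\dots,x_{N-1},z_j;Y),
\end{equation}
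so that $[ji]=-[ij]$. We show by induction on $N\ge2$ that, identically in
all the variables,
\begin{equation}\label{quad}
Q_N:=[12][34]-[13][24]+[14][23]=0.
\end{equation}

The polynomial $Q_2$ has degree at most two in $z_1$. By the antisymmetry of
the bracket it vanishes at the three points $z_1=z_2,z_3,z_4$. Hence $Q_2=0$.

For $N\ge3$, regard $Q_N$ as a polynomial in $x_2$, of degree at most $2N-2$.
Let $x_2$ be a zero of $a(\,\cdot\,,y_\alpha)$ or of $b(\,\cdot\,,y_\alpha)$,
that is,
\begin{equation}\label{zeros}
x_2=\frac{y_\alpha}{2\Delta y_\alpha-1}\qquad\text{or}\qquad
x_2=\frac{1}{y_\alpha},\qquad\alpha=1,\dots,N.
\end{equation}
By \eqref{rec}, the bracket $[ij]$ then equals the bracket of size $N-1$,
with $x_2$ and $y_\alpha$ removed, times
$\kappa\,w(z_i,y_\alpha)\,w(z_j,y_\alpha)$, where $\kappa$ does not involve
$z_1,\dots,z_4$. Each term of $Q_N$ contains each of the four indices exactly
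once. The three terms therefore acquire the same factor, and
\begin{equation}
Q_N=\kappa^2\,\prod_{i=1}^4w(z_i,y_\alpha)\cdot Q_{N-1}=0.
\end{equation}
The $2N$ values \eqref{zeros} are different rational functions of $Y$, so
they are distinct for generic $Y$. Since $2N>2N-2$, the polynomial $Q_N$
vanishes for generic $Y$, and hence identically. This proves \eqref{quad}.

\section{The two-point boundary correlation function}\label{sec-two}

We return to the homogeneous model with weights $a,b,c$, assuming for the
moment that $ab\ne0$. In $F_N$ we set
\begin{equation}
\Delta=\frac{a^2+b^2-c^2}{2ab},\qquad
x_2=\dots=x_{N-1}=t:=\frac ab,\qquad y_1=\dots=y_N=0.
\end{equation}
In a row with variable $t$ the weights \eqref{wi} are then $a/b$, $1$, $1$
and $c^2/b^2$. By (i), their product along the row is the homogeneous weight
of that row divided by $b^{N-1}c$. The top and bottom rows have no vertex of
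type 6, so giving them the variables $tu$ and $tv$ just supplies a factor $u$
or $v$ for each vertex of weight $a$. Thus
\begin{equation}\label{FH}
F_N(tu,t,\dots,t,tv;0,\dots,0)=\frac{Z_N}{(b^{N-1}c)^N}\,H_N(u,v).
\end{equation}

Following \cite{BDZ-13}, we take $(z_1,z_2,z_3,z_4)=(tu,tv,t,0)$ in
\eqref{quad}. By \eqref{FH} this gives
\begin{multline}
(u-v)H_N(u,v)\,H_N(1,0)\\
=(u-1)v\,H_N(u,1)\,H_N(v,0)-u(v-1)\,H_N(u,0)\,H_N(v,1).
\end{multline}
Inserting \eqref{special} and cancelling $\gamma\ne0$, we obtain
\begin{equation}\label{main}
H_N(u,v)=\frac{(u-1)v\,H_N(u)\,H_{N-1}(v)-u(v-1)\,H_{N-1}(u)\,H_N(v)}{u-v}.
\end{equation}
Both sides are continuous in the weights wherever $Z_NZ_{N-1}\ne0$, so the
assumption $ab\ne0$ can be dropped.

It remains to extract coefficients. From \eqref{gen},
\begin{equation*}
(u-1)H_N(u)=\sum_r\big(H_N^{(r+1)}-H_N^{(r)}\big)u^{N-r},\qquad
uH_{N-1}(u)=\sum_rH_{N-1}^{(r)}u^{N-r}.
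\end{equation*}
Expanding $(u-v)^{-1}=\sum_{j\ge1}u^{-j}v^{j-1}$ in \eqref{main} and taking
the coefficient of $u^{N-r_1}v^{r_2-1}$ yields
\begin{multline}\label{coef}
H_N^{(r_1,r_2)}=\sum_{j=1}^N\Big[
\big(H_N^{(r_1-j+1)}-H_N^{(r_1-j)}\big)H_{N-1}^{(N-r_2+j)}\\
-H_{N-1}^{(r_1-j)}\big(H_N^{(N-r_2+j+1)}-H_N^{(N-r_2+j)}\big)\Big],
\end{multline}
the terms with $j>N$ being zero. This is the main result of \cite{CP-05}. We
have established it for all $N\ge2$, all $1\le r_1,r_2\le N$, and all weights
for which it makes sense.

We close with the combinatorial reading. Writing $1$ at the vertices of type
5, $-1$ at those of type 6, and $0$ elsewhere identifies the configurations
with ASMs \cite{Ku-96}. For $a=b=1$, formula \eqref{coef} therefore expresses
the doubly refined enumeration of ASMs, with an arbitrary weight $c^2$ for
each entry $-1$, through the singly refined ones. The case $c=1$ is
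Stroganov's formula \cite{S-06}.

\end{document}
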